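\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Fast optimistic gradient algorithm with self-tuned damping:\\
optimal equilibrium tracking in time-varying monotone games}
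\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely gradient-based learning can follow the Nash equilibria of a smooth monotone game that changes from round to round. Let $V_T$ be the total variation of the game's gradient field over $T$ rounds, $L$ its Lipschitz constant and $D$ the diameter of the strategy set. For any fixed number of players, we give an algorithm whose cumulative equilibrium gap is of order at most
\[
LD^2\sqrt{\log T}+D\sqrt{LD\,TV_T}+DV_T ,
\]
and we prove that no deterministic method does better, even for two-player zero-sum games with a bilinear coupling. Earlier guarantees for uncoupled dynamics give $\sqrt T+T^{3/4}V_T^{1/4}$ for changing games and $\log T$ for a fixed game. Each player sees only its own gradient, once per round, and knows neither $T$ nor $V_T$. The algorithm uses the Nesterov momentum and correction terms of the Fast Reflected Forward-Backward method of Bo\c{t}, Nguyen and Zong, with the damping $1/k$ replaced by a coefficient that each player learns from its own velocity. If the game does not change, the same algorithm has bounded individual regret, a last-iterate gap of $o(1/k)$ and weakly convergent plays.
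\end{abstract}

\noindent\textbf{Key Words.} time-varying game, monotone variational inequality, dynamic regret, Nesterov momentum, adaptive damping, Lyapunov analysis, lower complexity bound

\vspace{1ex}
\noindent\textbf{AMS subject classification.} 47H05, 65K15, 68Q25, 90C47, 91A26

\section{Introduction}

\subsection{Problem formulation}

A game that is played many times seldom stays the same. Demand in a network drifts, production costs move, and the data behind an adversarial training problem are replaced. The players then have no fixed equilibrium to converge to. The relevant question is how far from equilibrium they must be, given how fast the game changes \cite{CAWX,DMSV,ZZLZ,APFS}.

We consider $n$ players. Player $i$ chooses from a nonempty closed convex subset $X_i$ of a real Hilbert space $\cH_i$, of diameter at most $D_i>0$. We write
\[
\cH:=\cH_1\times\dots\times\cH_n,\qquad X:=X_1\times\dots\times X_n,\qquad D^2:=D_1^2+\dots+D_n^2,
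\]
and a superscript $i$ denotes the $i$-th block of a vector. In round $k=0,1,2,\dots$ each player has a loss that is convex and differentiable in its own variable. The gradients of the losses with respect to the players' own variables form an operator $F_k\colon X\to\cH$. We assume that every $F_k$ is monotone and $L$-Lipschitz continuous, with $L>0$. This covers smooth convex-concave zero-sum games and zero-sum polymatrix games, and for $n=1$ we allow an arbitrary monotone and $L$-Lipschitz continuous operator. No strong monotonicity is assumed.

In round $k$ the players choose a point $x_k\in X$, and player $i$ observes the block $g_k^i$ of $g_k:=F_k(x_k)$. We call a method \emph{uncoupled} if the choice of player $i$ depends on the observed vectors only through $g_0^i,\dots,g_{k-1}^i$. The quality of a point $x\in X$ in round $k$ is measured by
\begin{equation}\label{eq:gap}
\Gap_k(x):=\max_{u\in X}\ip{F_k(x)}{x-u}=\sum_{i=1}^n\max_{u^i\in X_i}\ip{F_k^i(x)}{x^i-u^i}\geq0 .
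\end{equation}
It vanishes exactly at the Nash equilibria. By convexity, the $i$-th summand bounds what player $i$ could gain by switching to a best response. Hence the \emph{cumulative gap} $\sum_{k=1}^T\Gap_k(x_k)$ bounds the dynamic regret of every player against arbitrary sequences of actions. Round $0$ is not counted, because it is played without any information.

The change of the game is measured, in the spirit of the variation budgets of \cite{BGZ}, by
\begin{equation}\label{eq:var}
\delta_k:=\sup_{x\in X}\nm{F_k(x)-F_{k-1}(x)},\qquad V_T:=\sum_{k=1}^T\delta_k,\qquad S_T:=\sum_{k=1}^T\delta_k^2 .
\end{equation}
Earlier results also involve the path length of approximate equilibria,
\begin{equation}\label{eq:path}
P_T:=\inf_{u_0,\dots,u_T\in X}\ \sum_{k=1}^T\Big(\nm{u_k-u_{k-1}}+\frac{\Gap_k(u_k)}{LD}\Big).
\end{equation}

We answer the following question. \emph{What is the smallest cumulative gap that can be guaranteed in terms of $T$ and $V_T$, and can uncoupled players attain it without knowing either quantity?} To our knowledge the optimal order was unknown even for $V_T=0$.

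\subsection{Numerical methods for a fixed monotone game}

The standard uncoupled method is the optimistic gradient method, which goes back to Popov \cite{Popov}:
\begin{equation}\label{eq:OG}
x_k=\Pi_X(z_k-\gamma g_{k-1}),\qquad z_{k+1}=\Pi_X(z_k-\gamma g_k).
\end{equation}
Here $\Pi_X$ is the projection onto $X$. The regret analysis of \eqref{eq:OG} was developed in \cite{RS,SALS}. Its last-iterate gap is $\bO(1/\sqrt k)$, and this order is tight for the method \cite{GPD,COZ}. The resulting bound on the cumulative gap is $\bO(\sqrt T)$.

Anchoring to the initial point improves the last-iterate rate to $\bO(1/k)$ \cite{YR}; see \cite{JY,LSWZZ} for recent developments. Cai and Zheng \cite{CZ} turned this into an uncoupled no-regret algorithm and obtained a dynamic regret of $\bO(\log T)$. For games with linear utilities, a reduction from averages to last iterates also gives $\bO(\log T)$ \cite{CLWZ}. The logarithm is what one gets by summing the optimal pointwise rate, so it cannot be improved by a better uniform bound on the $k$-th gap.

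A second form of acceleration uses Nesterov momentum together with a correction term \cite{BCN,SNB}. For a fixed operator $F$, the Fast Reflected Forward-Backward (Fast RFB) method of Bo\c{t}, Nguyen and Zong \cite{BNZ} takes the form
\begin{equation}\label{eq:FRFB}
\left\{\begin{aligned}
y_k&=z_k+\Big(1-\frac{\alpha}{k+\alpha}\Big)(z_k-z_{k-1})+\Big(1-\frac{c}{k+\alpha}\Big)(y_{k-1}-z_k),\\
w_k&=z_k+y_k-y_{k-1},\\
z_{k+1}&=\Pi_X\big(y_k-\gamma F(w_k)\big).
\end{aligned}\right.
\end{equation}
Their Lyapunov analysis gives more than a pointwise rate. It shows that $k$ times the squared residual is \emph{summable} \cite[Proposition 2.7]{BNZ}. By the Cauchy--Schwarz inequality, the first $T$ residuals therefore add up to $\bO(\sqrt{\log T})$, with a constant that is not quantified there. This observation is our starting point. The scheme \eqref{eq:FRFB} itself does not solve our problem, because $w_k$ need not be feasible and because its vanishing damping is designed for an operator that never changes.

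\subsection{Numerical methods for time-varying games}

Strongly monotone games, and more generally problems with contractive dynamics, are treated in \cite{DMSV,YZZ,HSG}. In the merely monotone case an arbitrarily small change of the game can move the equilibrium across the whole strategy set.

For zero-sum matrix games, Zhang, Zhao, Luo and Zhou \cite{ZZLZ} designed a parameter-free method with guarantees for three performance measures, one of which is the cumulative gap. Up to logarithmic factors they bound it by
\[
T^{3/4}\big(1+S_T+\min\{P^*_T,W_T\}\big)^{1/4},
\]
where $P_T^*$ is the path length of the exact equilibria and $W_T$ is the total deviation of the payoff matrices from their mean. They also give a second bound, which depends on $P_T^*$ and is never smaller than $\sqrt T$.

Anagnostides, Panageas, Farina and Sandholm \cite{APFS} showed for bilinear saddle point problems that \eqref{eq:OG} satisfies
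\begin{equation}\label{eq:APFS}
\sum_{k=1}^T\Gap_k(x_k)^2=\bO(1+P_T+S_T).
\end{equation}
To express this through $V_T$, regard $L$, $D$ and a bound on the operators as constants. In \eqref{eq:path}, keep $u_k$ fixed at an equilibrium on blocks of about $\sqrt{T/V_T}$ rounds. This gives $P_T=\bO(1+\sqrt{TV_T})$, and hence a cumulative gap of
\begin{equation}\label{eq:old}
\bO\big(\sqrt T+T^{3/4}V_T^{1/4}\big).
\end{equation}
For a game that drifts by $\delta$ per round, the long-run average gap guaranteed by \eqref{eq:old} is $\bO(\delta^{1/4})$.

One could try to improve on this by restarting an accelerated method periodically. The period would have to be tuned to $V_T$, which no player observes, and all players would have to agree on it.

\subsection{Our contribution}

We keep the momentum and correction terms of \eqref{eq:FRFB} and let each player replace the damping $1/(k+\alpha)$ by its own adaptive coefficient. The results are as follows.

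\begin{itemize}
\item We construct an uncoupled algorithm which, for every $T\geq1$, satisfies
\[
\sum_{k=1}^T\Gap_k(x_k)\leq C\Big(LD^2\sqrt{\log(T+1)}+n^{1/4}D\sqrt{LD\,TV_T}+DV_T\Big)
\]
with an absolute constant $C$ (Theorem \ref{thm:main}). Player $i$ needs only $L$ and $D_i$. Under a drift of $\delta\leq LD$ per round, the long-run average gap improves from $\bO(\delta^{1/4})$ to $\bO(\delta^{1/2})$. The algorithm also satisfies \eqref{eq:APFS}, so nothing is lost when the equilibria move slowly.

\item All three terms are necessary for every deterministic method, even a centralized one that knows $T$ and $V_T$ (Theorem \ref{thm:lower}). In particular, the optimal worst-case dynamic regret in a fixed monotone game has order $\sqrt{\log T}$.

\item In a fixed game the algorithm attains this optimal dynamic regret together with an individual regret of $\bO(LD^2)$, a last-iterate gap of $o(1/k)$ and weak convergence of the plays (Theorem \ref{thm:static}).
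\end{itemize}

The optimality statement concerns deterministic methods and dimension-independent bounds in the Hilbert norm. The factor $n^{1/4}$ disappears if the players may share one number per round (Remark \ref{rmk:share}). We do not know whether it is needed without any communication.

\section{A fast optimistic gradient algorithm with self-tuned damping}

\subsection{The algorithm}

Every player runs the following scheme. The superscript $i$ is omitted on $x,y,z,g,\lambda$ and $\theta$.

\begin{mdframed}
\begin{algo}[player $i$]\label{algo}
Let $\gamma:=\frac1{8L}$ and $\kappa:=\frac1{32}$. Choose $z_0=y_0\in X_i$, and set $g_{-1}:=0$ and $\lambda_0:=\kappa$. In round $k\geq0$ play
\[
x_k=\Pi_{X_i}(y_k-\gamma g_{k-1}),
\]
observe $g_k$, and update
\[
\left\{\begin{aligned}
z_{k+1}&=\Pi_{X_i}(y_k-\gamma g_k),\\
\lambda_{k+1}&=\frac{\lambda_k}{1+\lambda_k}\Big(1+\kappa\frac{\nm{z_{k+1}-z_k}}{D_i}\Big),\qquad
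\theta_{k+1}=\frac{\lambda_{k+1}}{\lambda_k}(1-\lambda_k),\\
y_{k+1}&=z_{k+1}+(\theta_{k+1}-8\lambda_{k+1})(z_{k+1}-z_k)+\theta_{k+1}(y_k-z_{k+1}).
\end{aligned}\right.
\]
\end{algo}
\end{mdframed}

The analysis uses a second description of $y_k$, in terms of a weighted average $a_k$ of the past iterates. Throughout the paper, $t_k:=k+32$.

\begin{prop}\label{prop:anchor}
For every player $i$, define $a_0^i:=z_0^i$ and $a_{k+1}^i:=a_k^i+\lambda_k^i(z_k^i-a_k^i)$. Then, for all $k\geq0$,
\[
\frac1{t_k}\leq\lambda_k^i\leq\kappa,\qquad a_k^i\in X_i,\qquad y_k^i=z_k^i-8\lambda_k^i(z_k^i-a_k^i).
\]
\end{prop}

\begin{proof}
We omit the superscript. The map $\lambda\mapsto\lambda/(1+\lambda)$ is increasing and $\nm{z_{k+1}-z_k}\leq D_i$. Hence $\lambda_k\leq\kappa$ implies $\lambda_{k+1}\leq\kappa$. Moreover $1/\lambda_{k+1}\leq1/\lambda_k+1$, which gives the lower bound. Each $a_{k+1}$ is a convex combination of $a_k$ and $z_k$, so it lies in $X_i$.

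The last line of the algorithm can be written as
\begin{equation}\label{eq:prec}
z_{k+1}-y_{k+1}=8\lambda_{k+1}(z_{k+1}-z_k)+\theta_{k+1}(z_k-y_k).
\end{equation}
Since $z_{k+1}-a_{k+1}=(z_{k+1}-z_k)+(1-\lambda_k)(z_k-a_k)$, the sequence $8\lambda_k(z_k-a_k)$ satisfies the same recursion. Both sequences start at $0$.
\end{proof}

\begin{rmk}
If the velocity is dropped from the update of $\lambda_k$, then $\lambda_k=1/t_k$ and
\[
y_k=z_k+\Big(1-\frac{10}{t_k}\Big)(z_k-z_{k-1})+\Big(1-\frac2{t_k}\Big)(y_{k-1}-z_k).
\]
This is the first line of \eqref{eq:FRFB} with a shifted counter. The values $\alpha=10$, $c=2$ lie outside the range treated in \cite{BNZ}, and we use none of the theorems of that paper. We take from it the form of the update, the reflected point $w_k$ as a tool for absorbing the prediction error, and the idea of proving weighted summability. The two projections that keep the play feasible are those of \eqref{eq:OG}, and we handle them as in \cite{COZ,CZ}.
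\end{rmk}

\begin{rmk}
By Proposition \ref{prop:anchor}, each player is pulled towards a moving anchor. For a fixed operator, moving anchors appear in \cite{ACS,AASI}, and an adaptive anchoring coefficient shared by all coordinates appears in \cite{SPR}. The rule for $\lambda_k$ in Algorithm \ref{algo} is designed so that the players need not agree on it. A player at rest lets its damping decay like $1/k$. A player who keeps moving raises it, until $\lambda_k^iD_i$ is comparable to its speed.
\end{rmk}

\subsection{Convergence analysis}

We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$. In particular, $C$ does not depend on $n$, $T$, $L$, the diameters or the dimension. For $k\geq0$ we set
\begin{gather*}
b_k:=z_k-a_k,\qquad p_k:=z_k-y_k,\qquad \beta_k:=\sum_i\lambda_k^i\nm{b_k^i}^2,\\
\mu_k^i:=\lambda_k^iD_i,\qquad \nu_k^i:=t_k\mu_k^i-D_i\geq0,\qquad \Lambda_k:=\Big(\sum_i(\mu_k^i)^2\Big)^{1/2},
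\end{gather*}
and for $k\geq1$
\[
d_k:=z_k-z_{k-1},\qquad h_k:=\nm{x_{k-1}-z_k},\qquad e_k:=\gamma\big(F_{k-1}(z_k)-F_{k-1}(x_{k-1})\big).
\]
The number $\nu_k^i$ measures how far the damping of player $i$ exceeds $1/t_k$. Proposition \ref{prop:anchor} and the choice of $\gamma$ give
\begin{equation}\label{eq:basic}
p_k^i=8\lambda_k^ib_k^i,\qquad \nm{p_k^i}\leq8\mu_k^i\leq\frac{D_i}4,\qquad \nm{p_k}^2\leq2\beta_k,\qquad \nm{e_k}\leq\frac{h_k}8 .
\end{equation}
We will work with two energies, both built from $Q_k:=\nm{d_k-e_k}^2+\frac13h_k^2$:
\[
\cE_k:=Q_k+80\Lambda_{k-1}^2,\qquad \cG_k:=t_{k-1}^2Q_k+200\sum_i(\nu_{k-1}^i)^2\qquad(k\geq1).
\]
From \eqref{eq:basic} and $\nm{d_k},h_k\leq D$ we obtain
\begin{equation}\label{eq:Qcomp}
\nm{d_k}\leq\tfrac32\sqrt{Q_k},\qquad Q_k\leq2\nm{d_k}^2+h_k^2,\qquad \cE_k\lesssim D^2 .
\end{equation}
Finally, for $u\in X$ we put
\[
W_k^i(u^i):=\tfrac12\nm{z_k^i-u^i}^2+4\nm{a_k^i-u^i}^2,\qquad W_k(u):=\sum_iW_k^i(u^i),
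\]
and for $k\geq1$
\[
\Gamma_k:=\sum_iD_i\big(\nm{d_k^i}+\nm{p_{k-1}^i}\big)+2Dh_k .
\]

The next three lemmas are proved in Appendix \ref{app:proofs}. The first one concerns a single player and does not involve the game.

\begin{lem}\label{lem:damp}
Fix a player $i$ and omit the superscript. For $k\geq1$ and $\ell:=\lambda_{k-1}$ the following hold:
\begin{itemize}
\item[(i)] $\mu_k^2\leq\mu_{k-1}^2-\frac{32}{33}\ell\mu_{k-1}^2+\kappa^2\ell\nm{d_k}^2$ and $\nu_k^2\leq\nu_{k-1}^2-\frac{32}{33}\ell\nu_{k-1}^2+\kappa^2\ell t_k^2\nm{d_k}^2$;
\item[(ii)] $p_k-p_{k-1}=8\ell(d_k+r_k)$ for a vector $r_k$ with $\nm{r_k}^2\leq\frac1{128}\nm{d_k}^2+\frac18\nm{p_{k-1}}^2$;
\item[(iii)] $t_k^2\nm{p_{k-1}}^2\leq192\big(\nm{b_{k-1}}^2+\nu_{k-1}^2\big)$;
\item[(iv)] $\nm{d_k}\leq64\big(\mu_{k-1}+D_i\log(\lambda_k/\lambda_{k-1})\big)$.
\end{itemize}
\end{lem}

The second lemma estimates the gap and the regret in one round.

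\begin{lem}\label{lem:step}
For $k\geq1$ the following hold:
\begin{itemize}
\item[(i)] $\gamma\Gap_k(x_k)\leq\Gamma_{k+1}+\gamma D\delta_k$ and $\gamma\Gap_k(x_k)\leq D\big(\nm{x_k-y_k}+3h_{k+1}+\gamma\delta_k\big)$;
\item[(ii)] for every player $i$ and every $u^i\in X_i$,
\begin{align*}
\gamma\ip{g_k^i}{x_k^i-u^i}\leq{}&W_k^i(u^i)-W_{k+1}^i(u^i)+\gamma^2\nm{g_k^i-g_{k-1}^i}^2\\
&-6\lambda_k^i\nm{b_k^i}^2-\tfrac12\nm{x_k^i-y_k^i}^2-\tfrac14\nm{x_k^i-z_{k+1}^i}^2;
\end{align*}
\item[(iii)] $\gamma^2\nm{g_k-g_{k-1}}^2\leq\frac1{16}\big(\nm{x_k-y_k}^2+2\beta_k+h_k^2\big)+4\gamma^2\delta_k^2$.
\end{itemize}
\end{lem}

The third lemma describes the evolution of the energies. Neither inequality requires the damping coefficients of different players to be comparable.

\begin{lem}\label{lem:energy}
For $k\geq1$,
\begin{align}
\cE_{k+1}\leq{}&\cE_k-\tfrac14h_k^2-\frac{8\Lambda_{k-1}^3}D+3\gamma\delta_k\sqrt{\cE_{k+1}},\label{eq:E}\\
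\cG_{k+1}\leq{}&\cG_k-\tfrac18t_k^2h_k^2-\sum_i\lambda_{k-1}^i\Big(2t_k^2\nm{d_k^i}^2+(\nu_{k-1}^i)^2\Big)
+192\beta_{k-1}+3\gamma t_k\delta_k\sqrt{\cG_{k+1}}.\label{eq:G}
\end{align}
\end{lem}

We first control the term $\beta_{k-1}$ in \eqref{eq:G}.

\begin{prop}\label{prop:path}
For every $T\geq1$,
\[
\sum_{k=1}^T\Big(\beta_k+\nm{x_k-y_k}^2+h_{k+1}^2+\gamma^2\nm{g_k-g_{k-1}}^2\Big)\lesssim D^2+DP_T+\gamma^2S_T .
\]
\end{prop}

\begin{proof}
Let $u_0,\dots,u_T\in X$. By monotonicity,
\[
\ip{g_k}{x_k-u_k}\geq\ip{F_k(u_k)}{x_k-u_k}\geq-\Gap_k(u_k).
\]
Summing Lemma \ref{lem:step}(ii) over the players and inserting Lemma \ref{lem:step}(iii) gives
\[
5\beta_k+\tfrac7{16}\nm{x_k-y_k}^2+\tfrac14h_{k+1}^2-\tfrac1{16}h_k^2
\leq W_k(u_k)-W_{k+1}(u_k)+\gamma\Gap_k(u_k)+4\gamma^2\delta_k^2 .
\]
We have $0\leq W_k\leq\frac92D^2$ on $X$, $|W_k(u_k)-W_k(u_{k-1})|\leq9D\nm{u_k-u_{k-1}}$ and $h_1\leq D$. Summing over $k$ and taking the infimum over $u_0,\dots,u_T$ bounds the first three terms of the claim. The fourth is then bounded by Lemma \ref{lem:step}(iii).
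\end{proof}

The next proposition is a quantitative counterpart of the summability result in \cite{BNZ}. It is useful as long as the game has changed little.

\begin{prop}\label{prop:early}
Let $\tau\geq0$ be an integer and $M_\tau:=D+\gamma t_\tau V_\tau$, where $V_0:=0$. Then $t_\tau\sqrt{\cE_{\tau+1}}\lesssim M_\tau$ and
\[
\sum_{k=1}^\tau\Big(t_k\big(\nm{d_k}^2+\nm{p_{k-1}}^2+h_k^2\big)+\beta_{k-1}+\sum_i\lambda_{k-1}^i(\nu_{k-1}^i)^2\Big)\lesssim M_\tau^2 .
\]
\end{prop}

\begin{proof}
For $\tau=0$ this is \eqref{eq:Qcomp}, so let $\tau\geq1$. By Lemma \ref{lem:exist}, $F_0$ has an equilibrium $u$, and $\Gap_k(u)\leq DV_k$. The constant sequence $u$ in \eqref{eq:path} shows that $P_\tau\leq\tau V_\tau/L$. Also $S_\tau\leq V_\tau^2$ and $\beta_0=0$. Proposition \ref{prop:path} therefore gives
\[
\sum_{k=1}^\tau\beta_{k-1}\lesssim M_\tau^2 .
\]

Let $m:=\max_{1\leq k\leq\tau+1}\sqrt{\cG_k}$. We have $\cG_1=32^2Q_1\lesssim D^2$ and $\sum_{k=1}^\tau\gamma t_k\delta_k\leq M_\tau$. Summing \eqref{eq:G} up to any index at most $\tau$ yields $m^2\lesssim M_\tau^2+M_\tau m$, hence $m\lesssim M_\tau$. Summing it once more, up to $\tau$, gives
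\[
\sum_{k=1}^\tau\Big(t_k^2h_k^2+\sum_i\lambda_{k-1}^i\big(t_k^2\nm{d_k^i}^2+(\nu_{k-1}^i)^2\big)\Big)\lesssim M_\tau^2 .
\]
Since $\lambda_{k-1}^it_k\geq1$, we have $t_k\nm{d_k^i}^2\leq\lambda_{k-1}^it_k^2\nm{d_k^i}^2$. In the same way, Lemma \ref{lem:damp}(iii) gives
\[
t_k\nm{p_{k-1}^i}^2\leq192\lambda_{k-1}^i\big(\nm{b_{k-1}^i}^2+(\nu_{k-1}^i)^2\big).
\]
This proves the second claim. The first one follows from
\[
t_\tau^2\cE_{\tau+1}=t_\tau^2Q_{\tau+1}+80\sum_i(D_i+\nu_\tau^i)^2\lesssim\cG_{\tau+1}+D^2 .\qedhere
\]
\end{proof}

Once the accumulated change is no longer negligible, the adaptive part of the damping takes over.

\begin{prop}\label{prop:late}
Let $0\leq\tau\leq T$ be integers and $U:=\sqrt{\cE_{\tau+1}}+3\gamma V_{T+1}$. Then
\[
\sum_{k=\tau+1}^{T+1}\Gamma_k\lesssim n^{1/4}D\sqrt{t_TDU}.
\]
\end{prop}

\begin{proof}
Put $I:=\{\tau+1,\dots,T+1\}$, $Z:=\sqrt{t_TDU}$ and $\rho_k:=\sqrt{\cE_k}>0$. Define
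\[
\Sigma_h:=\sum_{k\in I}h_k,\qquad \Sigma_\Lambda:=\sum_{k\in I}\Lambda_{k-1},\qquad \Sigma_\rho:=\sum_{k\in I}\rho_k,\qquad \omega_i:=\sum_{k\in I}\nm{d_k^i}.
\]

\emph{Step 1: dissipation.} Let $\Delta_k:=\frac14h_k^2+8\Lambda_{k-1}^3/D$. Since $\Lambda_{k-1}\leq\kappa D$, we have $\Delta_k\leq\cE_k$. Thus \eqref{eq:E} implies
\[
\rho_{k+1}\leq\sqrt{\rho_k^2-\Delta_k}+3\gamma\delta_k\leq\rho_k-\frac{\Delta_k}{2\rho_k}+3\gamma\delta_k .
\]
Summing over $I$, we obtain
\begin{equation}\label{eq:diss}
\sum_{k\in I}\frac{\Delta_k}{\rho_k}\leq2U,\qquad \Lambda_{T+1}\leq\rho_{T+2}\leq U .
\end{equation}
We have $|I|\leq t_T$ and $\rho_k\lesssim D$. The Cauchy--Schwarz inequality and H\"older's inequality with three factors then give
\begin{equation}\label{eq:holder}
\Sigma_h^2\leq|I|\sum_{k\in I}h_k^2\lesssim Z^2,\qquad
\Sigma_\Lambda^3\leq|I|\,\Sigma_\rho\sum_{k\in I}\frac{\Lambda_{k-1}^3}{\rho_k}\lesssim Z^2\Sigma_\rho .
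\end{equation}

\emph{Step 2: the damping records the distance travelled.} We sum Lemma \ref{lem:damp}(iv) over $I$. The logarithms telescope, and
\[
\log\frac{\lambda_{T+1}^i}{\lambda_\tau^i}\leq\log(t_T\lambda_{T+1}^i)\leq\sqrt{t_T\lambda_{T+1}^i}.
\]
Hence
\[
\omega_i\leq64\Big(\sum_{k\in I}\mu_{k-1}^i+\sqrt{t_TD_i\mu_{T+1}^i}\Big).
\]
By \eqref{eq:diss}, $\sum_iD_i\mu_{T+1}^i\leq D\Lambda_{T+1}\leq DU$. The triangle inequality for the Euclidean norm of $\R^n$ therefore yields
\begin{equation}\label{eq:omega}
\nm{\omega}\leq64(\Sigma_\Lambda+Z).
\end{equation}

\emph{Step 3: closing the estimate.} By \eqref{eq:Qcomp}, $\rho_k\lesssim\sum_i\nm{d_k^i}+h_k+\Lambda_{k-1}$. Thus
\[
\Sigma_\rho\lesssim\sqrt n\,\nm\omega+\Sigma_h+\Sigma_\Lambda\lesssim\sqrt n\,(\Sigma_\Lambda+Z).
\]
Inserting this in \eqref{eq:holder} gives $\Sigma_\Lambda^3\lesssim\sqrt n\,Z^2(\Sigma_\Lambda+Z)$, and so $\Sigma_\Lambda\lesssim n^{1/4}Z$. Finally, by \eqref{eq:basic}, \eqref{eq:holder} and \eqref{eq:omega},
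\[
\sum_{k\in I}\Gamma_k\leq D\big(\nm\omega+8\Sigma_\Lambda+2\Sigma_h\big)\lesssim n^{1/4}DZ .\qedhere
\]
\end{proof}

We now combine the two regimes. The time at which we pass from one to the other enters only the proof.

\begin{thm}\label{thm:main}
Let $(F_k)_{k\geq0}$ be monotone and $L$-Lipschitz continuous operators on $X$, and let all players follow Algorithm \ref{algo}. Then, for every $T\geq1$:
\begin{itemize}
\item[(i)] $\displaystyle\sum_{k=1}^T\Gap_k(x_k)\lesssim LD^2\sqrt{\log(T+1)}+n^{1/4}D\sqrt{LD\,TV_T}+DV_T$;
\item[(ii)] $\displaystyle\sum_{k=1}^T\Gap_k(x_k)^2\lesssim D^2\big(L^2D^2+L^2DP_T+S_T\big)$;
\item[(iii)] $\displaystyle\Gap_T(x_T)\lesssim\frac{LD^2}T+DV_T$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The plays $x_0,\dots,x_T$ do not depend on $F_{T+1}$. We may thus assume that $F_{T+1}=F_T$, so that $V_{T+1}=V_T$. By Lemma \ref{lem:step}(i),
\begin{equation}\label{eq:sumgap}
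\gamma\sum_{k=1}^T\Gap_k(x_k)\leq\sum_{k=1}^{T+1}\Gamma_k+\gamma DV_T .
\end{equation}
Let $\tau$ be the largest integer in $[0,T+1]$ with $\gamma\tau V_T\leq D$. Then $M_\tau\lesssim D$. Since $\Gamma_k\leq D(\nm{d_k}+\nm{p_{k-1}}+2h_k)$, Proposition \ref{prop:early} and the Cauchy--Schwarz inequality give
\[
\sum_{k=1}^\tau\Gamma_k\lesssim D^2\Big(\sum_{k=1}^\tau\frac1{t_k}\Big)^{1/2}\lesssim D^2\sqrt{\log(T+1)} .
\]
If $\tau=T+1$, no other terms remain. Otherwise $\gamma(\tau+1)V_T>D$, and Proposition \ref{prop:early} shows that
\[
\sqrt{\cE_{\tau+1}}\lesssim\frac D{t_\tau}\leq\gamma V_T .
\]
Hence $U\lesssim\gamma V_T$ in Proposition \ref{prop:late}, and
\[
\sum_{k=\tau+1}^{T+1}\Gamma_k\lesssim n^{1/4}D\sqrt{\gamma D\,TV_T}.
\]
We insert both estimates in \eqref{eq:sumgap} and divide by $\gamma=1/(8L)$.

(ii) Square the second inequality of Lemma \ref{lem:step}(i) and apply Proposition \ref{prop:path}.

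(iii) By \eqref{eq:basic}, \eqref{eq:Qcomp} and Proposition \ref{prop:early}, $\Gamma_{T+1}\lesssim D\sqrt{\cE_{T+1}}\lesssim DM_T/t_T$. Now use Lemma \ref{lem:step}(i).
\end{proof}

\begin{rmk}\label{rmk:share}
The theorem may be applied with $X$ regarded as a single block. The players then use a common $\lambda_k$, updated with $\nm{z_{k+1}-z_k}/D$, and the factor $n^{1/4}$ is absent. All other steps of the algorithm still split among the players. They only need to know $D$ and, in each round, the sum of the $n$ numbers $\nm{z^i_{k+1}-z^i_k}^2$.
\end{rmk}

\section{Consequences for learning in games}

\subsection{Fixed monotone games}

\begin{thm}\label{thm:static}
Suppose that $F_k=F$ for all $k\geq0$, write $\Gap$ for $\Gap_k$, and let all players follow Algorithm \ref{algo}. Then:
\begin{itemize}
\item[(i)] $\sum_{k=1}^T\Gap(x_k)\lesssim LD^2\sqrt{\log(T+1)}$ and $\Gap(x_T)\lesssim LD^2/T$ for all $T\geq1$;
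\item[(ii)] $\sum_{k=1}^T\ip{g_k^i}{x_k^i-u^i}\lesssim LD^2$ for all $T\geq1$, all players $i$ and all $u^i\in X_i$;
\item[(iii)] $\Gap(x_k)=o(1/k)$ as $k\to+\infty$;
\item[(iv)] $(x_k)_{k\geq0}$ converges weakly to a Nash equilibrium.
\end{itemize}
\end{thm}

\begin{proof}
Here $V_T=S_T=P_T=0$, so (i) is contained in Theorem \ref{thm:main}. Proposition \ref{prop:path} gives
\begin{equation}\label{eq:gsum}
\sum_{k\geq1}\gamma^2\nm{g_k-g_{k-1}}^2\lesssim D^2,
\end{equation}
and (ii) follows by summing Lemma \ref{lem:step}(ii).

(iii) Since $M_\tau=D$ for all $\tau$, the series in Proposition \ref{prop:early} converges. By \eqref{eq:G} we have $\cG_{k+1}\leq\cG_k+192\beta_{k-1}$, and by \eqref{eq:Qcomp}
\[
\frac{\cG_k}{t_k}\leq t_k\big(2\nm{d_k}^2+h_k^2\big)+200\sum_i\lambda_{k-1}^i(\nu_{k-1}^i)^2 .
\]
Lemma \ref{lem:seq} shows that $\cG_k\to0$. Next, $b_{k+1}^i=(1-\lambda_k^i)b_k^i+d_{k+1}^i$, so by convexity of the squared norm
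\[
\nm{b_{k+1}^i}^2\leq(1-\lambda_k^i)\nm{b_k^i}^2+\frac{\nm{d_{k+1}^i}^2}{\lambda_k^i}\leq\nm{b_k^i}^2+t_k\nm{d_{k+1}^i}^2 .
\]
Also $\nm{b_k}^2/t_k\leq\beta_k$ is summable. Lemma \ref{lem:seq} gives $b_k\to0$. From $\cG_k\to0$, $b_k\to0$ and Lemma \ref{lem:damp}(iii) we deduce that $\nm{d_k}$, $h_k$ and $\nm{p_{k-1}}$ are all $o(1/k)$. Lemma \ref{lem:step}(i) completes the proof of (iii).

(iv) Let $u$ be an equilibrium. Then $\ip{g_k}{x_k-u}\geq0$, and Lemma \ref{lem:step}(ii) gives
\[
W_{k+1}(u)\leq W_k(u)+\gamma^2\nm{g_k-g_{k-1}}^2 .
\]
By \eqref{eq:gsum} and Lemma \ref{lem:seq}, $W_k(u)$ converges. Since $z_k-a_k\to0$ and $x_k-z_{k+1}\to0$, the limit of $\nm{x_k-u}$ exists.

Let $\bar x$ be a weak sequential cluster point of $(x_k)_{k\geq0}$. It belongs to $X$. For every $v\in X$ we have $\ip{F(v)}{x_k-v}\leq\Gap(x_k)\to0$, hence $\ip{F(v)}{\bar x-v}\leq0$. By Lemma \ref{lem:exist}, $\bar x$ is an equilibrium. Lemma \ref{lem:opial} now applies.
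\end{proof}

\begin{rmk}
The algorithm in \cite{CZ} also has regret $\bO(\sqrt T)$ against an adversary whose gradients are bounded. For a fixed game, a safeguard of the kind used there gives Algorithm \ref{algo} the same property. A player who knows $D$ adds up its own summands in \eqref{eq:gap}. If the sum ever exceeds the bound in Theorem \ref{thm:static}(i), it switches for good to projected gradient descent with step sizes of order $1/\sqrt k$. The switch never happens when all players follow the algorithm in a fixed game. Against an adversary, the regret before the switch is $\bO(\sqrt{\log T})$ and the regret after it is $\bO(\sqrt T)$. We do not claim Theorem \ref{thm:main} for this safeguarded variant.
\end{rmk}

\subsection{Time-varying saddle point problems}

Let $n=2$, let $\Phi_k$ be convex-concave and differentiable, and suppose that $F_k=(\nabla_1\Phi_k,-\nabla_2\Phi_k)$ is $L$-Lipschitz continuous on $X$.

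\begin{cor}\label{cor:saddle}
The plays of Algorithm \ref{algo} satisfy, for all $T\geq1$,
\[
\sum_{k=1}^T\Big(\max_{u^2\in X_2}\Phi_k(x_k^1,u^2)-\min_{u^1\in X_1}\Phi_k(u^1,x_k^2)\Big)
\lesssim LD^2\sqrt{\log(T+1)}+D\sqrt{LD}\,T^{3/4}S_T^{1/4}+D\sqrt{TS_T}.
\]
\end{cor}

\begin{proof}
By convexity and concavity, the $k$-th summand is at most $\Gap_k(x_k)$. Apply Theorem \ref{thm:main}(i) together with $V_T\leq\sqrt{TS_T}$.
\end{proof}

For matrix games with bounded payoffs and fixed numbers of actions, the right-hand side is $\bO(\sqrt{\log T}+T^{3/4}S_T^{1/4})$. Compared with the bound of \cite{ZZLZ} displayed in the introduction, the term $\min\{P_T^*,W_T\}$ is gone, and the part that remains for a fixed game is $\sqrt{\log T}$.

\section{Lower bounds}

A \emph{deterministic method} is any rule that selects $x_k\in X$ as a function of the full vectors $g_0,\dots,g_{k-1}$. It may depend on $X$, $L$, $T$ and a bound on the variation.

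Let $X_1=X_2$ be the closed ball of radius $R$ centred at the origin of $\R^{2T+2}$, so that $D=\sqrt8R$. We use the zero-sum games
\begin{equation}\label{eq:bil}
\Phi_k(x^1,x^2)=\ip{Ax^1-f_k}{x^2},\qquad F_k(x)=\big(A^\top x^2,\ f_k-Ax^1\big).
\end{equation}
If $\nm A\leq L$, then $F_k$ is monotone and $L$-Lipschitz continuous. Moreover $\delta_k=\nm{f_k-f_{k-1}}$, and $\Gap_k$ is exactly the duality gap.

\begin{thm}\label{thm:lower}
Let $L,R>0$, $\delta\geq0$ and $T\geq1$. For every deterministic method there is a sequence of games \eqref{eq:bil}, with $\nm A\leq L$ and $\delta_k\leq\delta$ for $1\leq k\leq T$, on which
\[
\sum_{k=1}^T\Gap_k(x_k)\geq\frac1{140}\Big(LR^2\sqrt{\log(T+1)}+TR\sqrt{LR\delta}+TR\delta\Big).
\]
\end{thm}

The choice $\delta=V/T$ shows that Theorem \ref{thm:main}(i) is optimal under a budget $V_T\leq V$. The choice $\delta=\sqrt{S/T}$ shows that Corollary \ref{cor:saddle} is optimal under a budget $S_T\leq S$.

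We begin with the resisting oracle of Nemirovski \cite{Nem}; see also \cite{OX}. Let $\ee_1,\ee_2,\dots$ be the standard basis vectors and $E_m:=\spn\{\ee_1,\dots,\ee_m\}$, with $E_0:=\{0\}$.

\begin{lem}\label{lem:resist}
Let $B\in\R^{(T+1)\times(T+1)}$ be lower bidiagonal, and let $c_k\in E_{k+1}$ for $0\leq k\leq T$. For every deterministic method there are matrices $\mathsf U,\mathsf V\in\R^{(2T+2)\times(T+1)}$ with orthonormal columns such that, on \eqref{eq:bil} with $A=\mathsf VB\mathsf U^\top$ and $f_k=\mathsf Vc_k$,
\[
\mathsf U^\top x_k^1\in E_k\quad\text{and}\quad\mathsf V^\top x_k^2\in E_k\qquad(0\leq k\leq T).
\]
If $c_k=B\chi_k$ for a vector $\chi_k$ with $\nm{\chi_k}\leq R$, then $\Gap_k(x_k)\geq R\nm{B\mathsf U^\top x_k^1-c_k}$.
\end{lem}

\begin{proof}
After the method has selected $x_k$, choose column $k+1$ of $\mathsf U$ to be a unit vector orthogonal to the earlier columns and to $x_0^1,\dots,x_k^1$. These are at most $2T+1$ conditions. Choose column $k+1$ of $\mathsf V$ in the same way from $x_0^2,\dots,x_k^2$. The later columns will be orthogonal to the same plays, so the stated inclusions hold. Since $BE_k\subseteq E_{k+1}$ and $B^\top E_k\subseteq E_k$, the vector $F_k(x_k)$ is determined by the columns chosen so far. It can therefore be returned to the method, and the construction is consistent.

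A direct computation gives
\begin{equation}\label{eq:bilgap}
\Gap_k(x)=R\nm{Ax^1-f_k}+R\nm{A^\top x^2}+\ip{f_k}{x^2}.
\end{equation}
If $c_k=B\chi_k$, then $\ip{f_k}{x^2}=\ip{\mathsf U\chi_k}{A^\top x^2}\geq-R\nm{A^\top x^2}$, which proves the last claim.
\end{proof}

The usual hard matrices are tailored to one horizon. We need weighted versions, which are hard at all times simultaneously or have a small right-hand side.

\begin{lem}\label{lem:chain}
Let $\eta_1,\dots,\eta_K>0$. Put $\sigma_m:=\min\{\eta_m,\eta_{m+1}\}$ for $m<K$, $\sigma_K:=\eta_K$, and $r:=R\big(\sum_m\sigma_m^{-2}\big)^{-1/2}$. There are a lower bidiagonal matrix $B_\eta\in\R^{K\times K}$ with $\nm{B_\eta}\leq L$ and a vector $\chi$ with $\nm\chi=R$ such that
\[
c:=B_\eta\chi=\frac{Lr}{2\eta_1}\ee_1,\qquad
\nm{B_\eta\xi-sc}\geq\frac{sLr}{2(\eta_1^2+\dots+\eta_m^2)^{1/2}}
\]
for all $s\geq0$, $1\leq m\leq K$ and $\xi\in E_{m-1}$.
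\end{lem}

\begin{proof}
Define
\[
B_\eta\ee_m:=\frac{L\sigma_m}2\Big(\frac{\ee_m}{\eta_m}-\frac{\ee_{m+1}}{\eta_{m+1}}\Big),
\]
omitting the second term for $m=K$. All entries are at most $L/2$ in absolute value, so $\nm{B_\eta}\leq L$. For $\chi:=(r/\sigma_m)_m$ the sum $B_\eta\chi$ telescopes to the stated vector. The vector $(\eta_1,\dots,\eta_m,0,\dots,0)$ is orthogonal to $B_\eta E_{m-1}$ and has inner product $Lr/2$ with $c$. The Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We apply Lemma \ref{lem:resist} to three instances.

\emph{A fixed game.} Take $K=T+1$, $\eta_m=\sqrt m$, $B=B_\eta$ and $c_k=c$ for all $k$. Then $r=R/\sqrt H$, where $H:=\sum_{m=1}^{T+1}1/m\geq3/2$. Since $\eta_1^2+\dots+\eta_m^2\leq m^2$, Lemma \ref{lem:chain} with $m=k+1$ gives
\[
\sum_{k=1}^T\Gap_k(x_k)\geq\frac{LR^2}{2\sqrt H}\sum_{k=1}^T\frac1{k+1}=\frac{LR^2(H-1)}{2\sqrt H}\geq\frac{LR^2}6\sqrt{\log(T+1)} .
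\]

\emph{A slowly drifting game.} Suppose that $LR/T^2\leq\delta\leq LR$, and let $K:=\lceil\sqrt{LR/\delta}\rceil$. Then $K\leq T$ and $K\leq2\sqrt{LR/\delta}$. Take $\eta=(\sqrt K,1,\dots,1)$, for which
\[
r=\frac R{\sqrt K},\qquad \nm c=\frac{LR}{2K},\qquad \sum_m\eta_m^2\leq2K .
\]
Let $B$ consist of $\lfloor T/K\rfloor$ consecutive diagonal blocks $B_\eta$, the first of which starts at position $2$, and of zeros elsewhere. If $k+1$ is the $m$-th position of a block, let $c_k$ be the vector $s_mc$ placed in that block, where
\[
s_m:=\frac{\min\{m,K+1-m\}}K\in(0,1].
\]
Otherwise let $c_k:=0$. Then $c_k\in E_{k+1}$, and $c_k=B\chi_k$ with $\nm{\chi_k}\leq R$. Consecutive values of $s_m$ differ by at most $1/K$, and $s_1=s_K=1/K$. Hence $\delta_k\leq2\nm c/K=LR/K^2\leq\delta$.

In the round that corresponds to the $m$-th position of a block, the restriction of $\mathsf U^\top x_k^1$ to that block lies in $E_{m-1}$. Therefore $\Gap_k(x_k)\geq s_mLR^2/(2\sqrt2K)$. Using $\sum_ms_m\geq K/4$ and $\lfloor T/K\rfloor\geq T/(2K)$, we obtain
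\[
\sum_{k=1}^T\Gap_k(x_k)\geq\frac{TLR^2}{16\sqrt2\,K}\geq\frac{TR\sqrt{LR\delta}}{46}.
\]

\emph{An unpredictable game.} Take $B=0$ and $c_k=\frac\delta2\ee_{k+1}$. Then $\delta_k\leq\delta$ and $\ip{f_k}{x_k^2}=0$. By \eqref{eq:bilgap}, the cumulative gap equals $TR\delta/2$.

If $\delta<LR/T^2$, the middle term of the claim is at most $LR^2$, and it is covered by the first instance. If $\delta>LR$, it is at most $TR\delta$, and it is covered by the third. In every case one of the instances forces a cumulative gap of at least $1/46$ times the largest of the three terms.
\end{proof}

\appendix

\section{Auxiliary results}

The first lemma combines the standard existence theorem for monotone variational inequalities with Minty's lemma; see \cite[Chapter III]{KS}.

\begin{lem}\label{lem:exist}
Let $X$ be a nonempty bounded closed convex subset of a real Hilbert space $\cH$, and let $F\colon X\to\cH$ be monotone and continuous. There exists $u\in X$ with $\ip{F(u)}{v-u}\geq0$ for all $v\in X$. A point $u\in X$ has this property if and only if $\ip{F(v)}{v-u}\geq0$ for all $v\in X$.
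\end{lem}

\begin{lem}\label{lem:seq}
Let $q_k,\varepsilon_k\geq0$ satisfy $q_{k+1}\leq q_k+\varepsilon_k$ and $\sum_k\varepsilon_k<+\infty$. Then $(q_k)_k$ converges. If also $\sum_kq_k/t_k<+\infty$, the limit is $0$.
\end{lem}

\begin{proof}
The sequence $q_k+\sum_{j\geq k}\varepsilon_j$ is nonnegative and nonincreasing, and $\sum_k1/t_k=+\infty$.
\end{proof}

The last result is Opial's lemma; see \cite[Lemma 2.47]{BC}.

\begin{lem}\label{lem:opial}
Let $C$ be a nonempty subset of a real Hilbert space. Suppose that $\nm{x_k-u}$ converges for each $u\in C$, and that $C$ contains all weak sequential cluster points of $(x_k)_k$. Then $(x_k)_k$ has a weak limit, which lies in $C$.
\end{lem}

\section{Missing proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:damp}]
Put $s:=\nm{d_k}/D_i\in[0,1]$, so that $\lambda_k/\ell=(1+\kappa s)/(1+\ell)$.

(i) The update of $\lambda_k$ and the identity $\ell D_i=\mu_{k-1}$ give
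\[
\mu_k=\frac{\mu_{k-1}+\ell\kappa\nm{d_k}}{1+\ell},\qquad
\nu_k=\frac{\nu_{k-1}+\ell\kappa t_k\nm{d_k}}{1+\ell}.
\]
Both are convex combinations with weights $\frac1{1+\ell}$ and $\frac\ell{1+\ell}$. The claims follow from the convexity of the square and $\frac{32}{33}\ell\leq\frac\ell{1+\ell}\leq\ell$.

(ii) By \eqref{eq:prec} and \eqref{eq:basic}, the identity holds with
\[
r_k=\Big(\frac{\lambda_k}\ell-1\Big)d_k+(\theta_k-1)b_{k-1}.
\]
We have $|\lambda_k/\ell-1|\leq\kappa$ and $1-2\ell\leq\theta_k\leq1+\kappa s$. Since $s\nm{b_{k-1}}\leq\nm{d_k}$, it follows that
\[
\nm{r_k}\leq2\kappa\nm{d_k}+2\ell\nm{b_{k-1}}=\tfrac1{16}\nm{d_k}+\tfrac14\nm{p_{k-1}} .
\]
It remains to square this inequality.

(iii) We have $t_{k-1}\ell=1+\nu_{k-1}/D_i$ and $\nm{b_{k-1}}\leq D_i$. Hence $t_{k-1}\nm{p_{k-1}}\leq8(\nm{b_{k-1}}+\nu_{k-1})$. Now use $t_k\leq\frac{33}{32}t_{k-1}$ and $128\cdot(33/32)^2\leq192$.

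(iv) This follows from $\log(\lambda_k/\ell)=\log(1+\kappa s)-\log(1+\ell)\geq\frac12\kappa s-\ell$.
\end{proof}

In the two remaining proofs we use, for $k\geq1$, the vectors
\[
\xi_k:=y_{k-1}-\gamma g_{k-1}-z_k,\qquad \zeta_k:=y_k-\gamma g_{k-1}-x_k .
\]
The characterization of the projection gives
\begin{equation}\label{eq:normal}
\ip{\xi_k^i}{z_k^i-u^i}\geq0,\qquad \ip{\zeta_k^i}{x_k^i-u^i}\geq0\qquad\text{for all $i$ and all }u^i\in X_i .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Split $x_k^i-u^i$ as $(z_{k+1}^i-u^i)+(x_k^i-z_{k+1}^i)$. By \eqref{eq:normal},
\begin{equation}\label{eq:split}
\gamma\ip{g_k^i}{x_k^i-u^i}\leq\ip{y_k^i-z_{k+1}^i}{z_{k+1}^i-u^i}+\ip{y_k^i-x_k^i+\gamma(g_k^i-g_{k-1}^i)}{x_k^i-z_{k+1}^i}.
\end{equation}
The Lipschitz continuity of $F_k$ and the definition of $\delta_k$ give
\begin{equation}\label{eq:dg}
\gamma\nm{g_k-g_{k-1}}\leq\tfrac18\nm{x_k-x_{k-1}}+\gamma\delta_k .
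\end{equation}

(i) We have $\nm{y_k-x_k}\leq D+\nm{p_k}\leq\frac54D$. With \eqref{eq:dg} this yields
\[
\nm{y_k-x_k+\gamma(g_k-g_{k-1})}\leq2D+\gamma\delta_k .
\]
We maximize \eqref{eq:split} over $u^i$, sum over $i$ and use $h_{k+1}\leq D$ to obtain
\[
\gamma\Gap_k(x_k)\leq\sum_iD_i\nm{y_k^i-z_{k+1}^i}+2Dh_{k+1}+\gamma D\delta_k .
\]
The first claim follows from $y_k-z_{k+1}=-p_k-d_{k+1}$. The second follows from $\nm{y_k-z_{k+1}}\leq\nm{x_k-y_k}+h_{k+1}$.

(ii) We omit the superscript. The right-hand side of \eqref{eq:split} equals
\[
\tfrac12\nm{y_k-u}^2-\tfrac12\nm{z_{k+1}-u}^2-\tfrac12\nm{x_k-y_k}^2-\tfrac12\nm{x_k-z_{k+1}}^2+\gamma\ip{g_k-g_{k-1}}{x_k-z_{k+1}} .
\]
Its last term is at most $\gamma^2\nm{g_k-g_{k-1}}^2+\frac14\nm{x_k-z_{k+1}}^2$. Since $p_k=8\lambda_kb_k=8(a_{k+1}-a_k)$ and $z_k-u=b_k+(a_k-u)$, we have
\begin{align*}
\tfrac12\nm{y_k-u}^2&=\tfrac12\nm{z_k-u}^2-8\lambda_k\nm{b_k}^2-8\ip{a_{k+1}-a_k}{a_k-u}+32\lambda_k^2\nm{b_k}^2\\
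&=\tfrac12\nm{z_k-u}^2+4\nm{a_k-u}^2-4\nm{a_{k+1}-u}^2-(8-36\lambda_k)\lambda_k\nm{b_k}^2 .
\end{align*}
The claim follows because $8-36\lambda_k\geq6$.

(iii) Insert $\nm{x_k-x_{k-1}}\leq\nm{x_k-y_k}+\nm{p_k}+h_k$ in \eqref{eq:dg}, square the resulting sum of four terms, and use \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $k\geq1$, and let $w_k:=z_k+y_k-y_{k-1}$ be the reflected point. It satisfies
\begin{equation}\label{eq:w}
\zeta_k-\xi_k=w_k-x_k,\qquad \gamma(g_k-g_{k-1})+\xi_{k+1}-\xi_k=w_k-z_{k+1}.
\end{equation}

\emph{Step 1: monotonicity.} Recall that $\gamma F_k(z_{k+1})=\gamma g_k+e_{k+1}$ and $\gamma F_{k-1}(z_k)=\gamma g_{k-1}+e_k$. The monotonicity of $F_k$ and the definition of $\delta_k$ give
\[
\ip{\gamma(g_k-g_{k-1})+e_{k+1}-e_k}{d_{k+1}}\geq-\gamma\delta_k\nm{d_{k+1}} .
\]
Three applications of \eqref{eq:normal}, together with the first identity in \eqref{eq:w}, give
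\[
\ip{\xi_{k+1}-\xi_k}{d_{k+1}}\geq\ip{\xi_k}{z_k-z_{k+1}}\geq\ip{\xi_k}{x_k-z_{k+1}}\geq-\ip{w_k-x_k}{x_k-z_{k+1}} .
\]
We add these inequalities and use the second identity in \eqref{eq:w}. Since
\[
2\ip{w_k-z_{k+1}}{d_{k+1}}+2\ip{w_k-x_k}{x_k-z_{k+1}}=\nm{w_k-z_k}^2-\nm{d_{k+1}}^2-\nm{w_k-x_k}^2-h_{k+1}^2,
\]
the result is
\[
\nm{d_{k+1}}^2+\nm{w_k-x_k}^2+h_{k+1}^2\leq\nm{w_k-z_k}^2+2\ip{e_{k+1}-e_k}{d_{k+1}}+2\gamma\delta_k\nm{d_{k+1}} .
\]
Now $d_{k+1}=(w_k-z_k)-(w_k-z_{k+1})$, and
\[
2\ip{e_k}{w_k-z_{k+1}}\leq2\nm{e_k}\big(\nm{w_k-x_k}+h_{k+1}\big)\leq3\nm{e_k}^2+\nm{w_k-x_k}^2+\tfrac12h_{k+1}^2 .
\]
Completing the squares, we find
\[
\nm{d_{k+1}-e_{k+1}}^2-\nm{e_{k+1}}^2+\tfrac12h_{k+1}^2\leq\nm{w_k-z_k-e_k}^2+2\nm{e_k}^2+2\gamma\delta_k\nm{d_{k+1}} .
\]
By \eqref{eq:basic} and \eqref{eq:Qcomp}, this implies
\begin{equation}\label{eq:Q1}
Q_{k+1}\leq\nm{w_k-z_k-e_k}^2+2\nm{e_k}^2+3\gamma\delta_k\sqrt{Q_{k+1}} .
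\end{equation}

\emph{Step 2: the effect of momentum and correction.} We have $w_k-z_k=d_k-(p_k-p_{k-1})$. Fix a player, omit the superscript, and write $\ell:=\lambda_{k-1}$. By Lemma \ref{lem:damp}(ii),
\begin{align*}
\nm{w_k-z_k-e_k}^2
&=\nm{d_k-e_k}^2+8\ell\Big(\nm{r_k}^2-\nm{d_k}^2-(1-8\ell)\nm{d_k+r_k}^2+2\ip{e_k}{d_k+r_k}\Big)\\
&\leq\nm{d_k-e_k}^2+8\ell\big(\nm{r_k}^2-\nm{d_k}^2+2\nm{e_k}^2\big)\\
&\leq\nm{d_k-e_k}^2-\ell\big(7\nm{d_k}^2-\nm{p_{k-1}}^2\big)+\nm{e_k}^2,
\end{align*}
where we used $8\ell\leq\frac14$. We sum over the players and insert the result in \eqref{eq:Q1}. Since $3\nm{e_k}^2\leq\frac3{64}h_k^2\leq(\frac13-\frac14)h_k^2$, we obtain
\begin{equation}\label{eq:Q2}
Q_{k+1}\leq Q_k-\tfrac14h_k^2-\sum_i\lambda_{k-1}^i\big(7\nm{d_k^i}^2-\nm{p_{k-1}^i}^2\big)+3\gamma\delta_k\sqrt{Q_{k+1}} .
\end{equation}

\emph{Step 3: proof of \eqref{eq:E}.} Add to \eqref{eq:Q2} the first inequality of Lemma \ref{lem:damp}(i), multiplied by $80$ and summed over $i$. We have $\nm{p_{k-1}^i}^2\leq64(\mu_{k-1}^i)^2$, $80\cdot\frac{32}{33}-64\geq8$ and $80\kappa^2\leq7$. Hence
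\[
\cE_{k+1}\leq\cE_k-\tfrac14h_k^2-8\sum_i\frac{(\mu_{k-1}^i)^3}{D_i}+3\gamma\delta_k\sqrt{\cE_{k+1}} .
\]
H\"older's inequality gives $\Lambda_{k-1}^2\leq\big(\sum_i(\mu_{k-1}^i)^3/D_i\big)^{2/3}D^{2/3}$, and \eqref{eq:E} follows.

\emph{Step 4: proof of \eqref{eq:G}.} Multiply \eqref{eq:Q2} by $t_k^2$. By \eqref{eq:Qcomp}, $\lambda_{k-1}^it_k\geq1$ and $t_k\geq16$,
\[
(t_k^2-t_{k-1}^2)Q_k\leq4t_k\nm{d_k}^2+2t_kh_k^2\leq4t_k^2\sum_i\lambda_{k-1}^i\nm{d_k^i}^2+\tfrac18t_k^2h_k^2 .
\]
Together with Lemma \ref{lem:damp}(iii), this gives
\begin{align*}
t_k^2Q_{k+1}\leq{}&t_{k-1}^2Q_k-\tfrac18t_k^2h_k^2-\sum_i\lambda_{k-1}^i\Big(3t_k^2\nm{d_k^i}^2-192(\nu_{k-1}^i)^2\Big)\\
&+192\beta_{k-1}+3\gamma t_k\delta_k\sqrt{\cG_{k+1}} .
\end{align*}
Finally, add the second inequality of Lemma \ref{lem:damp}(i), multiplied by $200$ and summed over $i$. Since $200\cdot\frac{32}{33}\geq193$ and $200\kappa^2\leq1$, we arrive at \eqref{eq:G}.
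\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AASI} K. Abe, K. Ariu, M. Sakamoto, A. Iwasaki. Adaptively perturbed mirror descent for learning in games. ICML, 2024.

\bibitem{ACS} J. K. Alcala, Y. T. Chow, M. Sunkula. Moving anchor extragradient methods for smooth structured minimax problems. Preprint, 2023.

\bibitem{APFS} I. Anagnostides, I. Panageas, G. Farina, T. Sandholm. On the convergence of no-regret learning dynamics in time-varying games. NeurIPS, 2023.

\bibitem{BC} H. H. Bauschke, P. L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed. Springer, 2017.

\bibitem{BGZ} O. Besbes, Y. Gur, A. Zeevi. Non-stationary stochastic optimization. \emph{Operations Research} 63, 2015.

\bibitem{BCN} R. I. Bo\c{t}, E. R. Csetnek, D.-K. Nguyen. Fast Optimistic Gradient Descent Ascent (OGDA) method in continuous and discrete time. \emph{Foundations of Computational Mathematics} 25, 2025.

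\bibitem{BNZ} R. I. Bo\c{t}, D.-K. Nguyen, C. Zong. Fast Reflected Forward-Backward algorithm: achieving fast convergence rates for convex optimization with linear cone constraints. arXiv:2412.11505, 2024.

\bibitem{CLWZ} Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. From average-iterate to last-iterate convergence in games: a reduction and its applications. NeurIPS, 2025.

\bibitem{COZ} Y. Cai, A. Oikonomou, W. Zheng. Finite-time last-iterate convergence for learning in multi-player games. NeurIPS, 2022.

\bibitem{CZ} Y. Cai, W. Zheng. Doubly optimal no-regret learning in monotone games. ICML, 2023.

\bibitem{CAWX} A. R. Cardoso, J. Abernethy, H. Wang, H. Xu. Competing against Nash equilibria in adversarially changing zero-sum games. ICML, 2019.

\bibitem{DMSV} B. Duvocelle, P. Mertikopoulos, M. Staudigl, D. Vermeulen. Multiagent online learning in time-varying games. \emph{Mathematics of Operations Research} 48, 2023.

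\bibitem{GPD} N. Golowich, S. Pattathil, C. Daskalakis. Tight last-iterate convergence rates for no-regret learning in multi-player games. NeurIPS, 2020.

\bibitem{HSG} H. Hadiji, S. Sachs, C. Guzm\'an. Tracking solutions of time-varying variational inequalities. Preprint, 2024.

\bibitem{JY} R. Jiang, T. Yoon. Anchored extra-proximal methods: optimal higher-order methods for monotone inclusion problems. arXiv:2609.30212, 2026.

\bibitem{KS} D. Kinderlehrer, G. Stampacchia. \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.

\bibitem{LSWZZ} J. Li, D. Sun, H. Wang, L. Zhang, W. Zhao. Accelerated reflected splitting with degenerate preconditioning for monotone inclusions. arXiv:2611.36293, 2026.

\bibitem{Nem} A. S. Nemirovski. Information-based complexity of linear operator equations. \emph{Journal of Complexity} 8, 1992.

\bibitem{OX} Y. Ouyang, Y. Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. \emph{Mathematical Programming} 185, 2021.

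\bibitem{Popov} L. D. Popov. A modification of the Arrow--Hurwicz method for search of saddle points. \emph{Mathematical Notes} 28, 1980.

\bibitem{RS} A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. NeurIPS, 2013.

\bibitem{SNB} M. Sedlmayer, D.-K. Nguyen, R. I. Bo\c{t}. A fast optimistic method for monotone variational inequalities. ICML, 2023.

\bibitem{SPR} J. J. Suh, J. Park, E. K. Ryu. Continuous-time analysis of anchor acceleration. NeurIPS, 2023.

\bibitem{SALS} V. Syrgkanis, A. Agarwal, H. Luo, R. E. Schapire. Fast convergence of regularized learning in games. NeurIPS, 2015.

\bibitem{YZZ} Y.-H. Yan, P. Zhao, Z.-H. Zhou. Fast rates in time-varying strongly monotone games. ICML, 2023.

\bibitem{YR} T. Yoon, E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $\bO(1/k^2)$ rate on squared gradient norm. ICML, 2021.

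\bibitem{ZZLZ} M. Zhang, P. Zhao, H. Luo, Z.-H. Zhou. No-regret learning in time-varying zero-sum games. ICML, 2022.

\end{thebibliography}

\end{document}
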